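\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfL}{\mathbf{L}}
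\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lambdab}{\boldsymbol{\lambda}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\vc}{{\vec{c}}}
\newcommand{\vw}{{\vec{\omega}}}
\newcommand{\vx}{{\vec{x}}}
\newcommand{\vy}{{\vec{y}}}
\newcommand{\vz}{{\vec{z}}}

\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\title[Reconstruction without mutation]{Reconstructing cluster-tilting objects on a weighted projective line without mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bertani-{\O}kland, Oppermann and Wr{\aa}lsen that a cluster-tilting object over a weighted projective line can be computed from its graded quiver and the ranks of its summands. The proof reads the line bundles off the Euler form, and uses neither exceptional sequences nor perpendicular categories.
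\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\bbK$ and a weighted projective line $\bbX=(\bbP^1_\bbK,\lambdab,\bfp)$ in the sense of \cite{GL}. The cluster category $\cC_\bbX$ (see \cite{BMRRT,BKL}) has the coherent sheaves on $\bbX$ as objects, and its cluster-tilting objects are the tilting sheaves. Its morphism spaces are graded, so each arrow in the quiver of a cluster-tilting object $T$ has a degree, which is zero or one.

Bertani-{\O}kland, Oppermann and Wr{\aa}lsen proved in \cite[Theorem~6.1]{BOW} that this graded quiver and the ranks of the indecomposable summands determine $T$ and $\Gamma=\End_{\cC_\bbX}(T)$ algorithmically, up to a line bundle twist and the choice of $\lambdab$. They set up a mutation rule for quivers of exceptional sequences, and carry $T$ to the squid by four successive reduction procedures. These depend on Meltzer's rank reduction \cite{M1}, on perpendicular categories, and on Ringel's reductions for exceptional sequences of modules \cite{R}.

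The closest earlier result is due to Lenzing and Meltzer \cite{LM}: up to autoequivalences and shifts, only finitely many complete exceptional sequences on $\bbX$ share a Cartan matrix. It is deduced from the transitivity of the braid group action, whose proofs in \cite{M1,AMM} again use rank reduction and perpendicular categories. More recently, Fu and Geng showed that the cluster-tilting graph is connected \cite{FG1}, and that the ungraded quiver determines $\Gamma$ when there are at most three weights \cite{FG2}.

The purpose of this note is to prove the theorem of \cite{BOW}, including its algorithmic part, without any of these results (see Theorem~\ref{thm.main}). We leave $T$ fixed and locate the canonical tilting bundle relative to it. The graded quiver gives the Euler form, and completing a square shows that the classes $\alpha$ of rank one with $\langle\alpha,\alpha\rangle=1$ are exactly the classes of line bundles. Hence, after a twist, the numbers $\dim\Hom(\cO(\vx),T_k)$ can be computed for $0\le\vx\le\vc$ and each summand $T_k$ of $T$. They prescribe two sums of line bundles, and $T_k$ is the cokernel of a general map between these.

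The individual tools are not new, and our contribution is to observe that they suffice. The study of $\bbX$ through the Euler form on its Grothendieck group goes back to Lenzing \cite{L}; see also \cite{K} and, for the description of indecomposable sheaves by roots, \cite{CB2}. Sheaves are parametrized by two-term presentations in \cite[Section~2]{CB1}, and the open orbit argument for rigid presentations appears in \cite{DK,DF}. Here it gives a constructive form of H\"ubner's result \cite{H} that an exceptional sheaf is determined by its class. We prove what we need of these tools, so that the argument rests only on the standard facts listed in Section~\ref{sec.background}.

The remaining sections are arranged as follows. In Section~\ref{sec.line} we recover the ordered set of line bundles from the graded quiver and the ranks. Section~\ref{sec.pres} treats presentations of rigid sheaves. Section~\ref{sec.recover} contains the algorithm and the proof of the theorem, and Section~\ref{sec.last} lists some questions which the method leaves open.

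\section{Background}\label{sec.background}

\subsection{Sheaves on a weighted projective line}\label{sec.coh}

Here $\lambdab=(\lambda_1,\ldots,\lambda_t)$ consists of $t\ge0$ distinct points $\lambda_i=[\lambda_i^0:\lambda_i^1]$ of $\bbP^1_\bbK$, and $\bfp=(p_1,\ldots,p_t)$ of integers $p_i\ge2$. The abelian group $\bfL=\bfL(\bfp)$ has generators $\vx_1,\ldots,\vx_t,\vc$ and relations $p_i\vx_i=\vc$. Each of its elements has a unique \emph{normal form}
\[ \vx=l\vc+\sum_{i=1}^t l_i\vx_i \qquad (l\in\bbZ,\ 0\le l_i<p_i), \]
and $\bfL$ is ordered by declaring $\vx\ge0$ if $l\ge0$. The interval $[0,\vc]$ consists of $0$, $\vc$ and the $t$ mutually incomparable chains $\vx_i<2\vx_i<\cdots<(p_i-1)\vx_i$.

Grade $S=\bbK[u,v,x_1,\ldots,x_t]/(x_i^{p_i}-\lambda_i^0u-\lambda_i^1v)$ by $\deg u=\deg v=\vc$ and $\deg x_i=\vx_i$. Then $\coh\bbX$ is the category of finitely generated $\bfL$-graded $S$-modules modulo those of finite length. Renumbering the pairs $(\lambda_i,p_i)$ only renames generators. Unadorned $\Hom$, $\End$ and $\Ext$ refer to $\coh\bbX$, and $\D$ is the $\bbK$-dual. We use the following facts from \cite{GL}.

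\begin{enumerate}
\item The category $\coh\bbX$ is $\Hom$-finite, abelian and hereditary. It has Serre duality $\D\Ext^1(X,Y)\simeq\Hom(Y,X(\vw))$, where $\vw=(t-2)\vc-\sum_i\vx_i$.
\item The line bundles are the sheaves $\cO(\vx)$. We have $\Hom(\cO(\vy),\cO(\vx))=S_{\vx-\vy}$, and $\dim S_\vx=\max(l+1,0)$ for $\vx$ in normal form.
\item The rank is a twist-invariant linear form on the Grothendieck group $K_0\bbX$, with value $1$ on line bundles. An indecomposable sheaf of positive rank is torsion-free, so every nonzero map from a line bundle to it is a monomorphism.
\item The \emph{canonical bundle} $U=\bigoplus_{0\le\vx\le\vc}\cO(\vx)$ is a \emph{tilting sheaf}. This means that $\Ext^1(U,U)=0$, and that $\Hom(U,X)=0=\Ext^1(U,X)$ implies $X=0$.
\end{enumerate}

The \emph{Euler form} on $K_0\bbX$ is given by $\langle X,Y\rangle=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$. The normal form of $\vw-\vx$ is $(-2-l)\vc+\sum_i(p_i-1-l_i)\vx_i$, so (a) and (b) give $\langle\cO,\cO(\vx)\rangle=l+1$. If $\vy=m\vc+\sum_i m_i\vx_i$ is also in normal form, we apply this to $\vx-\vy$ and get
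\begin{equation}\label{eq.euler}
\langle\cO(\vy),\cO(\vx)\rangle=1+l-m-\#\{i\mid l_i<m_i\}.
\end{equation}
This number is positive if and only if $\vy\le\vx$.

\subsection{Cluster-tilting objects and graded quivers}\label{sec.cluster}

The morphism spaces of $\cC_\bbX$ are $\Hom(X,Y)\oplus\Ext^1(X,Y(-\vw))$, with the summands in degrees zero and one. Its cluster-tilting objects coincide with the tilting sheaves (\cite[Proposition~3.4]{BMRRT}, \cite[Section~3]{BKL}). As in \cite{BOW}, we take them to be basic.

Let $T=T_1\oplus\cdots\oplus T_n$ be a tilting sheaf, with each $T_k$ indecomposable. The classes $[T_k]$ form a basis of $K_0\bbX$, and $\Lambda=\End(T)$ has an acyclic quiver and global dimension at most two \cite{HRS}. The algebra $\Gamma=\End_{\cC_\bbX}(T)$ is the trivial extension
\begin{equation}\label{eq.gamma}
\Gamma\simeq\Lambda\ltimes\Ext^2_\Lambda(\D\Lambda,\Lambda).
\end{equation}
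In its graded quiver $Q$ we draw arrows in the direction of the morphisms. The arrows of degree zero are those of $\Lambda$, and the arrows $k\to j$ of degree one correspond to the minimal relations of $\Lambda$ from $j$ to $k$ (see \cite{ABS,BKL}).

Let $A_{jk}$ and $B_{jk}$ be the numbers of arrows $j\to k$ of degree zero and one, respectively. Arrows and minimal relations count $\Ext^1$ and $\Ext^2$ between simple modules \cite{B}. Thus the simple top of the projective $\Lambda$-module $\Pi_k=\Hom(T,T_k)$ has the resolution
\begin{equation}\label{eq.res}
0\to\bigoplus_j\Pi_j^{B_{kj}}\to\bigoplus_j\Pi_j^{A_{jk}}\to\Pi_k\to\operatorname{top}\Pi_k\to0.
\end{equation}

We call $r=(\rk T_k)_k\in\bbZ^n$ the \emph{rank vector} of $T$. It is nonzero, because the $[T_k]$ generate $K_0\bbX$. Twisting $T$ changes none of $Q$, $r$ and $\Gamma$.

\section{Line bundles from the graded quiver}\label{sec.line}

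In this section we show that $Q$ and $r$ determine the ordered set $\bfL$. We use the coordinates $\bfd(\alpha)=(\langle\alpha,T_k\rangle)_k$ for $\alpha\in K_0\bbX$, and the bilinear form
\[ \langle d,e\rangle_Q=\sum_k d_ke_k-\sum_{\substack{j\to k\\ \text{degree }0}}d_ke_j+\sum_{\substack{j\to k\\ \text{degree }1}}d_je_k=e^\tr(1-A+B^\tr)\,d \]
on column vectors $d,e\in\bbZ^n$.

\begin{lemma}\label{lem.form}
The map $\bfd\colon K_0\bbX\to\bbZ^n$ is an isomorphism, and $\langle\alpha,\beta\rangle=\langle\bfd(\alpha),\bfd(\beta)\rangle_Q$. In particular the Euler form is nondegenerate.
\end{lemma}

\begin{proof}
Put $C_{jk}=\dim\Hom(T_j,T_k)=\langle T_j,T_k\rangle$. Taking dimension vectors in \eqref{eq.res} gives $C(1-A+B^\tr)=1$, so $C$ is invertible over $\bbZ$. If $\alpha$ and $\beta$ have coordinates $\xi$ and $\eta$ in the basis $([T_k])_k$, then $\bfd(\alpha)=C^\tr\xi$ and $\bfd(\beta)=C^\tr\eta$. Hence $\bfd$ is bijective, and $\langle\bfd(\alpha),\bfd(\beta)\rangle_Q=\eta^\tr C^\tr\xi=\langle\alpha,\beta\rangle$.
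\end{proof}

The next computation takes the place of rank reduction. We write $\delta=[\cO(\vc)]-[\cO]$.

\begin{lemma}\label{lem.square}
Let $\alpha\in K_0\bbX$ and $\vx\in\bfL$.
\begin{enumerate}
\item We have $\langle\alpha,\delta\rangle=\rk\alpha=-\langle\delta,\alpha\rangle$ and $[\cO(\vx+\vc)]=[\cO(\vx)]+\delta$.
\item The class $\alpha$ is that of a line bundle if and only if $\rk\alpha=1=\langle\alpha,\alpha\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon_{ij}=[\cO(j\vx_i)]-[\cO]$ for $0\le j<p_i$, so that $\varepsilon_{i0}=0$. For $\vx$ in normal form we have
\begin{equation}\label{eq.class}
[\cO(\vx)]=[\cO]+l\delta+\sum_i\varepsilon_{i,l_i}.
\end{equation}
Indeed, by \eqref{eq.euler} each $\langle\cO(\vy),-\rangle$ takes the same value on both sides, the line bundles generate $K_0\bbX$, and the form is nondegenerate. This gives the second claim of (a). The first holds for line bundles by \eqref{eq.euler}, and hence for all $\alpha$.

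Line bundles clearly satisfy the equations in (b). For the converse, let $j$ and $j'$ denote positive indices. By \eqref{eq.euler},
\[ \langle\cO,\varepsilon_{ij}\rangle=0,\qquad \langle\varepsilon_{ij},\cO\rangle=-1,\qquad
\langle\varepsilon_{ij},\varepsilon_{i'j'}\rangle=\begin{cases}1&\text{if $i=i'$ and $j\le j'$,}\\0&\text{otherwise.}\end{cases} \]
The summands of $U$ give a basis of $K_0\bbX$, so a class of rank one can be written as $\alpha=[\cO]+l\delta+\sum_{i,j}\mu_{ij}\varepsilon_{ij}$ with integer coefficients. By (a), the term $l\delta$ does not contribute to $\langle\alpha,\alpha\rangle$. With $\mu_i=\sum_j\mu_{ij}$ we obtain
\begin{align*}
\langle\alpha,\alpha\rangle&=1-\sum_{i,j}\mu_{ij}+\sum_i\sum_{j\le j'}\mu_{ij}\mu_{ij'}\\
&=1+\sum_i\frac{\mu_i(\mu_i-1)}2+\sum_{i,j}\frac{\mu_{ij}(\mu_{ij}-1)}2.
\end{align*}
All terms in the last line are nonnegative. So $\langle\alpha,\alpha\rangle=1$ forces all $\mu_i$ and $\mu_{ij}$ to lie in $\{0,1\}$. Then for each $i$ at most one $\mu_{ij}$ equals $1$ and the others vanish, which means that $\alpha$ has the form \eqref{eq.class}.
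\end{proof}

\begin{definition}
Let $R=\{d\in\bbZ^n\mid\langle r,d\rangle_Q=1=\langle d,d\rangle_Q\}$. For $d,e\in R$ we write $d\preceq e$ if $\langle d,e\rangle_Q>0$.
\end{definition}

Only $Q$ and $r$ enter this definition.

\begin{proposition}\label{prop.poset}
The map $\vx\mapsto\bfd(\cO(\vx))$ is an isomorphism of ordered sets from $(\bfL,\le)$ to $(R,\preceq)$. Moreover $\bfd(\cO(\vx-\vc))=\bfd(\cO(\vx))+r$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem.square}(a) gives $\bfd(-\delta)=r$, and with it the last claim. Together with Lemma~\ref{lem.form} it also gives $\langle r,\bfd(\alpha)\rangle_Q=\rk\alpha$. So the image of our map is $R$, by Lemma~\ref{lem.square}(b). By \eqref{eq.euler} we have $\bfd(\cO(\vy))\preceq\bfd(\cO(\vx))$ exactly when $\vy\le\vx$, and this also proves injectivity.
\end{proof}

\section{Presentations of rigid sheaves}\label{sec.pres}

In this section we pass from numbers back to sheaves. For a vector $a$ of nonnegative integers indexed by $[0,\vc]$ we put $U^a=\bigoplus_{0\le\vx\le\vc}\cO(\vx)^{a_\vx}$. Let $G$ be the matrix with entries $G_{\vx\vy}=\dim S_{\vy-\vx}$ for $\vx,\vy\in[0,\vc]$. It is unitriangular and depends only on the weights.

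\begin{lemma}\label{lem.pres}
Let $E$ be a sheaf with $\Ext^1(U,E)=0$. Put $a=(\langle\cO(\vx),E\rangle)_{0\le\vx\le\vc}$ and $b=a-G^{-1}a$. Then $a$ and $b$ are nonnegative, and there is an exact sequence
\[ 0\to U^b\to U^a\xrightarrow{\ \pi\ }E\to0 \]
in which $\Hom(U,\pi)$ is onto.
\end{lemma}

\begin{proof}
We have $a_\vx=\dim\Hom(\cO(\vx),E)$, and bases of these spaces define a map $\pi\colon U^a\to E$ with $\Hom(U,\pi)$ onto. Let $E'$ be its image and $P$ its kernel. The functor $\Ext^1(U,-)$ is right exact, so it vanishes on $E'$ and on $E/E'$. As $\Hom(U,E')=\Hom(U,E)$, we also get $\Hom(U,E/E')=0$. Therefore $E'=E$, and the long exact sequence gives $\Ext^1(U,P)=0$.

The same construction for $P$ yields a sequence $0\to P'\to U^{a'}\to P\to0$ with $\Ext^1(U,P')=0$. It splits, because $\Ext^1(P,P')$ is a quotient of $\Ext^1(U^a,P')=0$. Hence $P\simeq U^{b'}$ for some $b'$. Applying the forms $\langle\cO(\vx),-\rangle$ gives $Ga-Gb'=a$, so $b'=b$.
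\end{proof}

\begin{definition}[{cf.\ \cite{DF}}]
A morphism $f\colon U^b\to U^a$ is \emph{rigid} if the linear map
\[ \partial_f\colon\End(U^a)\oplus\End(U^b)\to\Hom(U^b,U^a),\qquad(\phi,\psi)\mapsto\phi f+f\psi \]
is onto.
\end{definition}

\begin{proposition}\label{prop.rigid}
In the situation of Lemma~\ref{lem.pres}, assume also that $\Ext^1(E,E)=0$.
\begin{enumerate}
\item There is a rigid morphism $U^b\to U^a$.
\item Every rigid morphism $U^b\to U^a$ is a monomorphism with cokernel isomorphic to $E$.
\item Identify $\Hom(U^b,U^a)$ with $\bbK^N$ by any basis, and let $\Sigma\subseteq\bbK$ have $N+1$ elements. Then $\Sigma^N$ contains a rigid morphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $f_0\colon U^b\to U^a$ be the kernel of $\pi$, and let $g\colon U^b\to U^a$ be arbitrary. Since $\Ext^1(E,E)=0$, the map $\pi g$ extends along $f_0$ to a map $U^a\to E$. This extension has the form $\pi\phi$, because $\Hom(U,\pi)$ is onto. Now $\pi(g-\phi f_0)=0$, so $g-\phi f_0=f_0\psi$ for some $\psi$. Thus $f_0$ is rigid.

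(b) The map $\partial_f$ is the differential at $(1,1)$ of the morphism of smooth varieties
\[ \Aut(U^a)\times\Aut(U^b)\to\Hom(U^b,U^a),\qquad(\phi,\psi)\mapsto\phi f\psi. \]
If $f$ is rigid, the image of this morphism therefore contains a nonempty Zariski open set. The same holds for $f_0$, and two such open sets meet. Hence $f=\phi f_0\psi$ for some automorphisms $\phi$ and $\psi$.

(c) The matrix of $\partial_f$ depends linearly on $f$. By (a), one of its $N\times N$ minors is a nonzero polynomial of degree $N$ in the coordinates of $f$. Such a polynomial cannot vanish on all of $\Sigma^N$.
\end{proof}

\section{Reconstructing the tilting object}\label{sec.recover}

We now prove \cite[Theorem~6.1]{BOW}. Its assertion is the first paragraph below, and the second paragraph describes the output of our algorithm.

\begin{theorem}\label{thm.main}
Let $T=T_1\oplus\cdots\oplus T_n$ be a cluster-tilting object of $\cC_\bbX$ with endomorphism algebra $\Gamma$, graded quiver $Q$ and rank vector $r$. Then $Q$ and $r$ determine $T$ and $\Gamma$, by an algorithm, up to a line bundle twist and the choice of the parameter sequence $\lambdab$.

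More precisely, from $Q$ and $r$ alone one can compute a weight sequence $\bfq$ and vectors $a_1,\ldots,a_n,b_1,\ldots,b_n$ with the following property. For a suitable numbering of the weighted points of $\bbX$ we have $\bfp=\bfq$, and there is $\vz\in\bfL$ such that
\[ T_k(\vz)\simeq\Coker f_k \]
for all $k$ and all rigid morphisms $f_k\colon U^{b_k}\to U^{a_k}$. Such morphisms exist. Given $\lambdab$ in this numbering, they and the algebra $\Gamma$ can be computed by finitely many arithmetic operations and zero tests in $\bbK$.
\end{theorem}

\begin{remarks}\mbox{}
\begin{enumerate}
\item As in \cite{BOW}, choosing a parameter sequence includes choosing an order for points of equal weight. The last example of \cite[Section~6]{BOW} shows that this order matters.
\item Conversely, tilting sheaves persist under any change of parameters, so that $\lambdab$ cannot be recovered from $Q$ and $r$. This is recorded in \cite{BOW} as a remark after the theorem, with reference to \cite[Section~4.4]{M2}. We neither use nor reprove it.
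\end{enumerate}
\end{remarks}

We state the algorithm in Subsection~\ref{sec.alg} and verify it in Subsection~\ref{sec.proof}.

\subsection{The algorithm}\label{sec.alg}

There are two steps. The first works with integers only, and the parameters enter in the second.

\begin{algorithm}[Step 1: Locating the canonical bundle]\label{alg.one}\mbox{}
\begin{enumerate}
\item Search $\bbZ^n$ for a vector $w\in R$ such that $w_j>0$ and $r_j>0$ for some $j$.
\item Search $\bbZ^n$ for the $n$ elements of $I=\{d\in R\mid w+r\preceq d\preceq w\}$.
\item Split $I\setminus\{w+r,w\}$ into mutually incomparable chains, and number them in any order. Let $q_i-1$ be the size of the $i$-th chain, and label its elements $d^{\vx_i}\prec\cdots\prec d^{(q_i-1)\vx_i}$. Put $d^0=w+r$ and $d^\vc=w$.
\item Let $a_k$ be the $k$-th column of the matrix with rows $d^\vx$, and put $b_k=a_k-G^{-1}a_k$, where $G$ is formed for the weights $\bfq$.
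\end{enumerate}
\end{algorithm}

Explicit bounds for the two searches are given after the proof.

\begin{algorithm}[Step 2: Writing down the sheaves]\label{alg.two}\mbox{}
\begin{enumerate}
\item For each $k$, test the finitely many morphisms $U^{b_k}\to U^{a_k}$ of Proposition~\ref{prop.rigid}(c) until a rigid one $f_k$ is found. Return $\bigoplus_k\Coker f_k$.
\item Compute the algebra $\Lambda$ of endomorphisms, modulo homotopy, of the two-term complex $\bigoplus_kf_k$. Return $\Lambda\ltimes\Ext^2_\Lambda(\D\Lambda,\Lambda)$.
\end{enumerate}
\end{algorithm}

Morphisms between sums of line bundles are matrices over $S$, so the rigidity test and part (b) are finite dimensional linear algebra.

\subsection{Reconstructing $T$}\label{sec.proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Proposition~\ref{prop.poset}, the set $R$ is nonempty and stable under adding $r$. Since $r$ has a positive entry, Algorithm~\ref{alg.one}(a) finds a vector $w$, and $w=\bfd(\cO(\vy))$ for some $\vy$. We replace $T$ by $T(\vz)$ with $\vz=\vc-\vy$. This leaves the input of the algorithm unchanged, and now $w=\bfd(\cO(\vc))$ and $w+r=\bfd(\cO)$.

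Proposition~\ref{prop.poset} then identifies the ordered set $I$ with $[0,\vc]$. This interval has $n$ elements, because both $U$ and $T$ give bases of $K_0\bbX$. So the second search stops, and the chains in part (c) correspond bijectively to the weighted points of $\bbX$. We number the points as the algorithm numbered the chains. Then $\bfp=\bfq$ and $d^\vx=\bfd(\cO(\vx))$ for $0\le\vx\le\vc$. In other words,
\[ a_k=(\langle\cO(\vx),T_k\rangle)_{0\le\vx\le\vc}. \]

Next take $j$ with $w_j>0$ and $r_j>0$. As $\langle\cO(\vc),T_j\rangle=w_j$, there is a nonzero map $\cO(\vc)\to T_j$. Since $T_j$ has positive rank, we obtain monomorphisms $\cO(\vx)\to\cO(\vc)\to T_j$ for $0\le\vx\le\vc$. By heredity, $\Ext^1(\cO(\vx),T)$ is a quotient of $\Ext^1(T_j,T)=0$. Thus $\Ext^1(U,T)=0$.

Proposition~\ref{prop.rigid} now applies to each $T_k$, with $a=a_k$ and $b=b_k$. It shows that Algorithm~\ref{alg.two}(a) finds a rigid $f_k$, and that every rigid $f_k$ is a monomorphism with cokernel $T_k$.

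Finally, since $\Ext^1(U,U)=0$, each endomorphism of $T$ lifts to the complex $\bigoplus_kf_k$, uniquely up to homotopy. So Algorithm~\ref{alg.two}(b) computes $\Lambda=\End(T)$, and returns $\Gamma$ by \eqref{eq.gamma}.
\end{proof}

\begin{remark}
Each search in Algorithm~\ref{alg.one} can be confined to $\prod_k(1+\max(r_k,1))$ vectors.

If $r_k=0$, then $T_k$ is an exceptional torsion sheaf, and hence the cokernel of a nonzero map $\cO(\vx)\to\cO(\vx+j\vx_i)$ with $0<j<p_i$. By \eqref{eq.euler}, every $d\in R$ then has $d_k\in\{0,1\}$.

Now consider the $k$ with $r_k>0$. The vanishing of $\Ext^1(U,T)$ shows that every $w$ allowed in part (a) is nonnegative. Replacing $w$ by $w-r$ as long as it remains allowed, we reach one with $0\le w_k\le r_k$ for all these $k$. The maps $\cO\to\cO(\vx)\to\cO(\vc)$ have torsion cokernels, so $\Hom(-,T_k)$ turns them into injections. Hence $w_k\le d_k\le w_k+r_k$ for every $d\in I$.
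\end{remark}

On a fixed weighted projective line the theorem takes the following form.

\begin{corollary}
Let $t_p$ be the number of points of weight $p\ge2$ on $\bbX$. Up to isomorphism and twist, at most $\prod_pt_p!$ cluster-tilting objects of $\cC_\bbX$ have a given graded quiver and rank vector. In particular there is at most one if the weights are distinct.
\end{corollary}

\begin{proof}
Run Algorithm~\ref{alg.one} once. By Theorem~\ref{thm.main}, each such object is determined up to twist by a numbering of the weighted points with $\bfp=\bfq$. There are $\prod_pt_p!$ such numberings.
\end{proof}

We illustrate the algorithm on data taken from \cite[Example~4.4]{BOW}.

\begin{example}
Let $Q$ have arrows $1\to i\to6$ of degree zero for $2\le i\le5$ and two arrows $6\to1$ of degree one, and let $r=(2,1,1,1,1,0)$. The set $R$ is given by
\[ \sum_{i=2}^5d_i=2d_1+1\qquad\text{and}\qquad\sum_{i=2}^5(2d_i-d_1-d_6)^2=4. \]
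For $w=(0,1,0,0,0,0)$ the elements of $I$ are the rows of the following table.
\[ \begin{array}{l|cccccc}
 &a_1&a_2&a_3&a_4&a_5&a_6\\ \hline
d^{0}&2&2&1&1&1&0\\
d^{\vx_1}&2&2&1&1&1&1\\
d^{\vx_2}&1&1&0&1&1&0\\
d^{\vx_3}&1&1&1&0&1&0\\
d^{\vx_4}&1&1&1&1&0&0\\
d^{\vc}&0&1&0&0&0&0
\end{array} \]
The four middle rows are pairwise incomparable, so $\bfq=(2,2,2,2)$. The first column gives $b_1=(5,0,0,0,0,0)$. Thus $T_1$ is the cokernel of any rigid morphism
\[ \cO^5\to\cO^2\oplus\cO(\vx_1)^2\oplus\cO(\vx_2)\oplus\cO(\vx_3)\oplus\cO(\vx_4). \]
The next four columns give the line bundles
\[ \cO(\vc+\vx_1),\quad\cO(\vx_1+\vx_3+\vx_4),\quad\cO(\vx_1+\vx_2+\vx_4),\quad\cO(\vx_1+\vx_2+\vx_3), \]
and the last gives the simple sheaf $T_6=\Coker(\cO\to\cO(\vx_1))$.
\end{example}

\section{Conclusions and further questions}\label{sec.last}

The proof is the same in every characteristic and representation type, and it treats summands of rank zero together with the vector bundles. It does not produce a sequence of mutations from $T$ to the squid, as the proof in \cite{BOW} does. We close with three questions.

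\begin{enumerate}
\item Can Algorithm~\ref{alg.one} be carried out in polynomial time? Our bound for its searches is exponential in $n$, and we make no claim of efficiency.
\item Can the independence of parameters in \cite[Section~4.4]{M2} be proved without mutation? In our setting one would have to show that the existence of a rigid morphism $U^b\to U^a$ does not depend on $\lambdab$.
\item It is asked in \cite[Section~7]{BOW} whether the grading can be computed from the ungraded quiver and the ranks. We use the grading only in Lemma~\ref{lem.form}, and without it one still knows the form $\langle d,e\rangle_Q-\langle e,d\rangle_Q$. Do this form and $r$ determine the set $R$?
\end{enumerate}

\end{document}
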